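\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Gknp}{G^k(n,p)}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}

\title{Sharp bounds on the cop number of uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erde, Kang, Lehner, Mohar and Schmid conjectured that $O(\sqrt{n/k})$ cops suffice to catch a robber on any connected $k$-uniform hypergraph with $n$ vertices, and proved this up to a factor of $\log n$ for the random hypergraph $\Gknp$. We show that the conjecture fails whenever $k\to\infty$ and $k\le n/2$. For $k\le n^{1/4}$ the cop number can be $\Omega(\sqrt n)$, and for $n^{2/3+\eps}\le k\le n/2$ its maximum is $\Theta(\frac nk\log n)$. The conjecture fails for random hypergraphs too: we improve the bound for $\Gknp$ to $O(\sqrt{(n/k)\log k})$ and show that this order is attained. When the uniformity and the degree are polynomial in $n$, we determine the cop number of $\Gknp$ up to a constant factor. The same argument closes the logarithmic gap in the zigzag theorem of \L uczak and Pra\l at for $G(n,p)$.
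\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Motivation}

In the game of \emph{Cops and Robber}, due to Quilliot \cite{Q} and to Nowakowski and Winkler \cite{NW}, some cops and then a robber are placed on the vertices of a graph $G$. The two sides move in turn, starting with the cops, and in a move each piece stays put or crosses an edge. The \emph{cop number} $c(G)$ is the least number of cops who can force one of them onto the robber's vertex. The central problem about this parameter is Meyniel's conjecture (see \cite{F}) that $c(G)=O(\sqrt n)$ for connected graphs on $n$ vertices. Erde \cite{E} recently proved that $c(G)=O(n^{3/4}\log n)$, and that $c(G)=O(\sqrt n\log^2n)$ if the diameter is bounded.

Much more is known for the random graph $G(n,p)$. Bonato, Pra\l at and Wang \cite{BPW} showed that whp\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$.} its cop number is $\Theta(p^{-1}\log n)$ if $2n^{-1/2}\log n\le p<1-\eps$. For $np=n^{\alpha+o(1)}$, \L uczak and Pra\l at \cite{LP} found a zigzag: whp the cop number is $\Theta((np)^j)$ if $\frac1{2j+1}<\alpha<\frac1{2j}$, and lies between $\Omega(n/(np)^j)$ and $O(n\log n/(np)^j)$ if $\frac1{2j}<\alpha<\frac1{2j-1}$. Bollob\'as, Kun and Leader \cite{BKL} treated sparser graphs, and Pra\l at and Wormald \cite{PW} proved Meyniel's bound above the connectivity threshold.

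On a $k$-uniform hypergraph, or \emph{$k$-graph}, a piece may move between any two vertices of an edge. Blowing up the vertices of a graph gives $k$-graphs with cop number $\Omega(\sqrt{n/k})$, and Erde, Kang, Lehner, Mohar and Schmid proposed that this is the worst case.

\begin{conjecture}[{\cite[Conjecture 1.4]{EKLMS}}]\label{conj}
Every connected $k$-graph $H$ on $n$ vertices has $c(H)=O(\sqrt{n/k})$.
\end{conjecture}

Their evidence came from the random $k$-graph $\Gknp$, in which each $k$-subset of $[n]$ is an edge independently with probability $p$. Throughout the paper we write
\[
m=\frac nk,\qquad D=p\binom{n-1}{k-1},\qquad d=kD .
\]
Thus a vertex lies in about $D$ edges and has on the order of $d$ neighbours.

\begin{thm}[\cite{EKLMS}]\label{thm:old}
If $k=\omega(\log n)$ and $m\ge D=\omega(\log^3n)$, then whp $c(\Gknp)=O(\sqrt m\log n)$.
\end{thm}

They also gave finer upper bounds, which form a double zigzag on a logarithmic scale. They asked whether the factor $\log n$ can be removed, and whether their upper bounds are close to tight. A recent preprint of Dias do Couto \cite{D} addresses the first question, and states the bound $O(\sqrt m)$ for $k\ge\log^3n$ and the same range of $D$. We will see that this bound holds outside one narrow window of densities, but fails in general.

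\subsection{Main results}

Let $c(n,k)$ be the largest cop number of a connected $k$-graph on $n$ vertices. Our first result disproves Conjecture~\ref{conj}.

\begin{thm}\label{thm:extremal}
There is an absolute constant $\kappa>0$ such that
\[
c(n,k)\ \ge\ \kappa\cdot
\begin{cases}
n^{1/2} & \text{if } 2\le k\le n^{1/4},\\[2pt]
n^{3/5}k^{-2/5} & \text{if } n^{1/4}\le k\le n^{2/3},\\[2pt]
\frac nk\log\frac{2k^3}{n^2} & \text{if } n^{2/3}\le k\le n/2 .
\end{cases}
\]
\end{thm}

So, in the worst case, edges of size up to $n^{1/4}$ do not improve on Meyniel's bound at all. The first line is best possible if Meyniel's conjecture holds. Our examples for it have bounded diameter, and among such hypergraphs it is best possible up to a factor of $\log^2n$ by \cite{E}. At the other end, a $k$-graph without isolated vertices has a dominating set of size at most $\frac nk(1+\log k)$, see \cite[Theorem 1.2.2]{AS}. This gives the following.

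\begin{coro}
If $k\to\infty$ and $k\le n/2$, then $c(n,k)=\omega(\sqrt{n/k})$. For fixed $\eps>0$ and $n^{2/3+\eps}\le k\le n/2$, we have $c(n,k)=\Theta(\frac nk\log n)$.
\end{coro}

Next we give the optimal form of Theorem~\ref{thm:old}.

\begin{thm}\label{thm:uniform}
If $k=\omega(\log n)$ and $m\ge D=\omega(\log^3n)$, then whp
\[
c(\Gknp)=O\big(\sqrt{m\log k}\big),
\]
and whp $c(\Gknp)=O(\sqrt m)$ unless $\sqrt m<D<\sqrt m\log k$. If $\eps>0$ is fixed, $\log^2n\le k\le n^{1-\eps}$ and $D=\sqrt{m\log k}$, then whp $c(\Gknp)=\Theta(\sqrt{m\log k})$.
\end{thm}

The last assertion contradicts the main theorem of \cite{D} as it is stated there. The exceptional window belongs to Case II of that paper with $r=0$, a case which is set apart from its general argument. Outside the window the bound $O(\sqrt m)$ should be credited to \cite{D} when $k\ge\log^3n$.

Finally, we determine the cop number itself. Put
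\[
s_{2j}=d^j\quad\text{and}\quad s_{2j+1}=Dd^j\qquad(j\ge0),
\]
so that $s_0,s_1,s_2,\dots$ are roughly the sizes of the layers of vertices and edges met when exploring $\Gknp$ from a vertex. Define $\ell\ge0$ by $s_\ell\le\sqrt m<s_{\ell+1}$, and let
\[
\Phi=\begin{cases}
\min\Big\{D,\ \dfrac mD\log\dfrac{kD^2}m\Big\}&\text{if }\ell=0,\\[10pt]
s_\ell+\dfrac m{s_{\ell+1}}\log\dfrac{2s_{\ell+1}^2}m&\text{if }\ell\ge1.
\end{cases}
\]

\begin{thm}\label{thm:order}
Fix $0<\eps<1$, and let $k\ge2$ and $n^\eps\le D\le m$. Suppose that one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $k\ge n^\eps$;
\item $k\ge\log^2n$ and $D>\sqrt m$;
\item no $s_i$ with $i\ge1$ lies strictly between $n^{-\eps}\sqrt m$ and $n^\eps\sqrt m$.
\end{enumerate}
Then whp $c(\Gknp)=\Theta(\Phi)$, with constants depending only on $\eps$.
\end{thm}

Part (i) covers $k=n^\beta$ and $d=n^\alpha$ for all $0<\beta<\alpha\le1$, including all peaks and troughs. It shows that the double zigzag of \cite{EKLMS} is the true exponent of the cop number, and that only the densest peak exceeds the order $\sqrt m$. Part (iii) with $k=2$ closes the gap in the theorem of \L uczak and Pra\l at; for $j=1$ this was known from \cite{BPW}.

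\begin{coro}
If $np=n^{\alpha+o(1)}$ with $\frac1{2j}<\alpha<\frac1{2j-1}$ for an integer $j\ge1$, then whp $c(G(n,p))=\Theta\big(n\log n/(np)^j\big)$.
\end{coro}

\subsection{Techniques}

The starting point for Theorem~\ref{thm:extremal} is the observation of Aigner and Fromme \cite{AF} that in a graph of girth at least five a cop threatens only one neighbour of the robber. We take the incidence graph of an affine plane, split its edges into Baer subplanes, and attach a large clique to each subplane. A cop inside a clique can block many of the robber's moves. However, he needs two moves to get from one clique to another, and the robber can see him coming.

The exceptional window in Theorem~\ref{thm:uniform} has a simple cause. To close an edge, the cops must either enter it or dominate all of its $k$ vertices. The first option takes about $D$ cops in total, and the second about $(m/D)\log k$. In sparser hypergraphs the robber has to plan several moves ahead. Rather than weighting the nearby cops, as in \cite{BKL,LP}, we define a hierarchy of sets of safe vertices. One move of the cops spoils few vertices at the bottom of the hierarchy, and this set shrinks by a factor of almost $d$ at each level, until it is empty.

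The upper bounds use known ideas: the surrounding strategies of \cite{LP,EKLMS}, and the idea of Pra\l at and Wormald \cite{PW}, brought to hypergraphs in \cite{D}, of closing the gaps left by one team of cops with a second team.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects notation and tools. We prove Theorem~\ref{thm:extremal} in Section~\ref{sec:extremal} and the lower bound of Theorem~\ref{thm:order} in Section~\ref{sec:robber}. Section~\ref{sec:cops} contains the upper bounds, and Section~\ref{sec:discussion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is shown, and $n$ is large. For a set $A$ of vertices, $N^r(A)$ is the set of vertices at distance at most $r$ from $A$; we put $N(A)=N^1(A)$ and $N^{-1}(A)=\emptyset$. A cop at $w$ \emph{dominates} the vertices of $N(w)$, including $w$.

If $Y$ is a sum of independent binomial or hypergeometric variables and $\mu=\E Y$, then for $y>0$ and $0<\gamma\le1$ the Chernoff bounds (see \cite{H,JLR}) give
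\begin{equation}\label{chernoff}
\prob{Y\le\mu/2}\le \ee^{-\mu/8},\qquad
\prob{Y\ge y}\le(\ee\mu/y)^y,\qquad
\prob{|Y-\mu|\ge\gamma\mu}\le2\ee^{-\gamma^2\mu/3}.
\end{equation}
McDiarmid's inequality \cite{M} says that if $f$ is a function of $h$ independent variables, each affecting it by at most $k$, then $\prob{|f-\E f|\ge y}\le2\exp(-2y^2/(hk^2))$.

The upper bounds use the following expansion result. It is stated in \cite{EKLMS} with the average vertex degree in place of $d$, and proved in the present form as Properties (A.2)$'$ and (A.3)$'$ in Section~4 there.

\begin{thm}[{\cite[Theorem 1.7]{EKLMS}}]\label{thm:expansion}
There is an absolute constant $0<\xi\le1$ such that if $k=\omega(\log n)$ and $m\ge D=\omega(\log^3n)$, then whp all sets $A$ of vertices and $F$ of edges of $\Gknp$ satisfy, for all $r\ge1$,
\[
|N^r(A)|\ge\xi\min\{|A|d^r,n\}\qquad\text{and}\qquad\Big|N^r\Big(\bigcup F\Big)\Big|\ge\xi\min\{|F|kd^r,n\}.
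\]
\end{thm}

\section{Proof of Theorem \ref{thm:extremal}}\label{sec:extremal}

Let $\Gamma$ be a connected graph in which every edge lies in a clique of size $k$. These cliques form a connected $k$-graph on which the game is the same as on $\Gamma$. So it suffices to construct such graphs.

Let $q$ be an odd prime and write $\F_{q^2}=\F_q(\theta)$ with $\theta^2\in\F_q$. We expand $x\in\F_{q^2}$ as $x_0+x_1\theta$ with $x_0,x_1\in\F_q$. Fix $A\subseteq\F_q$ of size $g\ge2$. Let $I$ be the bipartite graph whose vertices are the \emph{points} $(x,y)$ and the \emph{lines} $[x',y']$, where $x,y,x',y'\in\F_{q^2}$ and $x_1,x_1'\in A$, and in which
\[
(x,y)\sim[x',y']\quad\Longleftrightarrow\quad y+y'=xx'.
\]
It has $2gq^3$ vertices, all of degree $gq$. For $a,a'\in A$ and $b\in\F_q$ define the \emph{block}
\[
\beta(a,a',b)=\{(x,y):x_1=a,\ y_1-a'x_0=b\}\cup\{[x',y']:x_1'=a',\ ax_0'-y_1'=b\}.
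\]
There are $g^2q$ blocks, each with $2q^2$ vertices.

\begin{lem}\label{lem:blocks}
The graph $I$ has the following properties.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item Every vertex lies in $g$ blocks and has $q$ neighbours in each. Adjacent vertices share exactly one block.
\item A vertex has at most one neighbour in any block not containing it.
\item If $v\ne w$, then at most one neighbour of $v$ is equal or adjacent to $w$.
\item For any two blocks there is a block meeting both.
\end{enumerate}
\end{lem}

\begin{proof}
Exchanging points and lines is an automorphism which maps $\beta(a,a',b)$ to $\beta(a',a,-b)$. So let $v=(x,y)$ be a point. Its blocks are $\beta(x_1,a',y_1-a'x_0)$ for $a'\in A$, and it has one neighbour $[x',y']$ for each admissible $x'$. Comparing coefficients of $\theta$ gives $y_1+y_1'=x_0x_1'+x_1x_0'$, so this neighbour lies in $\beta(a,a',b)$ if and only if
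\[
x_1'=a'\qquad\text{and}\qquad b=(a-x_1)x_0'+y_1-a'x_0 .
\]
If $a\ne x_1$, exactly one neighbour satisfies this. If $a=x_1$, the $q$ neighbours with $x_1'=a'$ satisfy it when $v\in\beta(a,a',b)$, and none does otherwise. This proves (B1) and (B2).

A common neighbour of distinct points $(x,y)$ and $(\tilde x,\tilde y)$ satisfies $y-\tilde y=(x-\tilde x)x'$, so there is at most one. As $I$ is bipartite, (B3) follows.

If $a'\ne a''$, then $\beta(a,a',b)$ and $\beta(a,a'',b')$ share a point, since the two linear equations in $x_0,y_1$ are independent. By symmetry, two blocks meet whenever they agree in exactly one of their first two parameters. As $g\ge2$, this gives (B4).
\end{proof}

\begin{lem}\label{lem:first}
If $2\le g\le q$ and $n\ge2gq^3+g^2qk$, then $c(n,k)\ge gq/8$.
\end{lem}

\begin{proof}
For each block $\beta$, add to $I$ a new clique $K_\beta$ with at least $k$ vertices, joined completely to $\beta$. Choose the sizes so that the resulting graph $\Gamma$ has $n$ vertices. By (B1) every edge of $\Gamma$ lies in a clique of size $k$, and by (B4) $\Gamma$ has diameter at most $6$.

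Suppose there are $t<gq/8$ cops. A block $\beta$ is \emph{watched} if there is a cop in $\beta\cup K_\beta$. Call $v\in V(I)$ \emph{safe} if it is not dominated and at least $g/2$ of its blocks are unwatched. If the robber is at a safe vertex $v$, then after the cops' move
\begin{equation}\label{eq:weak}
\text{$v$ holds no cop, and $K_\beta$ holds no cop for at least $g/2$ blocks $\beta\ni v$.}
\end{equation}
We show that \eqref{eq:weak} implies that $v$ has a safe neighbour.

Call the neighbours of $v$ in these blocks \emph{candidates}. By (B1) there are at least $gq/2$ of them. Each cop dominates at most one candidate. For a cop in $I$ this is (B3). For a cop in $K_{\beta'}$ with $v\notin\beta'$ it is (B2). If he is in $K_{\beta'}$ with $v\in\beta'$, then $\beta'$ contains no candidate, by (B1).

A candidate with more than $g/2$ watched blocks lies in at least $\lfloor g/2\rfloor\ge g/3$ watched blocks which do not contain $v$. At most $gt$ blocks are watched, so by (B2) there are at most $3t$ such candidates. As $4t<gq/2$, some candidate is safe.

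Finally, each cop dominates at most $2q^2$ vertices of $I$, so at the start some vertex of $I$ is not dominated. It satisfies \eqref{eq:weak}, and the robber starts at one of its safe neighbours.
\end{proof}

To gain the logarithm for large $k$, we let many blocks share a clique, and arrange that several cops are needed to close it.

\begin{lem}\label{lem:second}
If $h,L\ge1$ are integers with $hk\le n/2$ and $2^{27L+11}h^3\le n$, then $c(n,k)>hL/8$.
\end{lem}

\begin{proof}
Let $S_0,\dots,S_{P-1}$ be the $L$-subsets of $[8L]$, and choose a prime $q$ with $2hLP\le q\le4hLP$. Identify $\F_q$ with $\{0,\dots,q-1\}$ and take $A=\{0,1\}$, so that each vertex of $I$ lies in two blocks. Give $\beta(a,a',b)$ the \emph{colour} $\lfloor bh/q\rfloor$. A point or line with first coordinate $x$ gets the \emph{type} $S_{x_0\bmod P}$. We claim that
\begin{itemize}
\item[$(*)$] for every block $\beta$, vertex $v\in\beta$, colour $j'$ and type $S$, at least $L$ neighbours of $v$ in $\beta$ have type $S$ and have their other block of colour $j'$.
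\end{itemize}
Indeed, the neighbours of $v$ in $\beta=\beta(a,a',b)$ are indexed by the $\F_q$-part $z$ of their first coordinate. The other block of such a neighbour has third parameter $b\pm z$, with a sign depending only on $v$ and $\beta$. So it has colour $j'$ for a cyclic interval of at least $2LP$ values of $z$. This interval contains $LP$ consecutive integers, which proves $(*)$.

For each colour $j$ add a clique $K_j$, divided into parts $1,\dots,8L$ of size at least $k/(6L)$ each. If $v$ has type $S$ and lies in a block of colour $j$, join it to all parts of $K_j$ with index outside $S$. Two vertices of such a block then have at least $k$ common neighbours in $K_j$. So every edge lies in a clique of size $k$, and the graph is connected by (B4). Since $LP\le2^{9L}$, the number of vertices needed is at most
\[
4q^3+8Lh+\tfrac43hk\le2^{27L+9}h^3+\tfrac23n\le n,
\]
and we enlarge one part to have exactly $n$.

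Suppose there are $t\le hL/8$ cops. A cop \emph{watches} colour $j$ if he is in $K_j$ or in a block of colour $j$. A colour is \emph{quiet} if at most $L/2$ cops watch it. Each cop watches at most two colours, so at least $h/2$ colours are quiet. The robber ends each move at an undominated vertex $v$ in a block $\beta$ of quiet colour $j$. After the cops' move, $v$ holds no cop and $K_j$ holds at most $L/2$.

For each colour $j'$ which is now quiet, choose a type $S$ containing the indices of all occupied parts of $K_j$ and $K_{j'}$. Then $(*)$ gives $L$ neighbours of $v$, each in a block of colour $j'$, which are dominated by no cop in the cliques. In total we obtain at least $hL/2>t$ such neighbours. By (B3) one of them is not dominated at all, and the robber moves there. To find his starting vertex, he applies this step to an unoccupied vertex in a block of quiet colour, which exists as $2q^2>t$.
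\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
We may assume that $n$ is large. Suppose first that $k\le n^{2/3}$. Put $Q=\max\{n^{1/4},(nk)^{1/5}\}$ and $\gamma=n/Q^3$, so that $1\le\gamma\le Q$. Choose a prime $q\in[Q/16,Q/8]$ and let $g=\max\{2,\lfloor\gamma/16\rfloor\}$. Then $g\le q$ and $\gamma/32\le g\le2\gamma$. Hence $2gq^3\le n/2$ and $g^2qk\le n^2k/(2Q^5)\le n/2$. Lemma~\ref{lem:first} gives $c(n,k)=\Omega(n/Q^2)$, which is the claimed bound.

Now let $R=k^3/n^2\ge1$. If $R\ge2^{35}$, apply Lemma~\ref{lem:second} with $h=\lfloor n/(2k)\rfloor$ and $L=\lfloor\frac1{35}\log_2R\rfloor$. Otherwise apply it with $h=\lfloor2^{-13}n/k\rfloor$ and $L=1$.
\end{proof}

\section{Proof of the lower bound in Theorem \ref{thm:order}}\label{sec:robber}

Throughout this section $0<\eps<1$ is fixed, $n^\eps\le D\le m$, and the constants $C_0,C_1,C_2$ depend only on $\eps$. We assume that $p=o(1)$. This is automatic for $k\ge3$, and for $k=2$ and $p\ge n^{-1/4}$ the theorem is the result of \cite{BPW} quoted above. Let $\lambda=\lambda(n)$ satisfy
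\[
1\le\lambda\le\tfrac{\eps}{200}\log n,\qquad\text{and put}\qquad\delta=\ee^{-10\lambda}\ge n^{-\eps/20}.
\]

\begin{prop}\label{prop:robber}
There is $\kappa=\kappa(\eps)>0$ with the following property. Let $1\le i\le2/\eps$, and let $t$ be an integer such that
\[
t\le\frac{\kappa\lambda m}{s_i}\qquad\text{and}\qquad
t\le\kappa\cdot\begin{cases}
\delta^{i-1}s_i\min\{1,\delta k/\log n\}&\text{if $i$ is odd},\\
\min\{\delta^is_i,\ n^{1-\eps/2}/s_i\}&\text{if $i$ is even}.
\end{cases}
\]
Then whp $c(\Gknp)>t$.
\end{prop}

We may generate $\Gknp$ by giving each $k$-set an independent Poisson multiplicity of mean $-\log(1-p)$, as repeated edges do not affect the game. Conditioning on the total number of edges, we may therefore assume that the hypergraph consists of $M=(1+o(1))Dm$ independent, uniformly random $k$-subsets of $V=[n]$. Edges are counted with multiplicity, and we write
\[
\deg(x,B)=\sum_{e\ni x}|(e\setminus\{x\})\cap B|.
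\]

\begin{lem}\label{lem:basic}
Whp the following hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item Every vertex lies in $(1+o(1))D$ edges. In particular $|N^r(A)|\le|A|(2d)^r$.
\item If $|W|=1$ or $|W|d\le n^{1-\eps/4}$, then $\sum_e\max\{|e\cap W|-1,0\}\le C_0|W|$. In particular, at most $2C_0|W|$ pairs $(x,e)$ satisfy $x\in e\cap W$ and $|e\cap W|\ge2$.
\item Every set $A$ has $|N(A)|\ge\frac1{16}\min\{|A|d,n\}$. If $|A|d\le\lambda n$, then $|V\setminus N(A)|\ge\ee^{-6\lambda}n$.
\end{enumerate}
\end{lem}

\begin{proof}
(P1) follows from \eqref{chernoff}. For (P2), the case $|W|=1$ is trivial. Otherwise let $w=|W|$, $z=n^{\eps/4}$ and $Z_e=\max\{|e\cap W|-1,0\}$. We have $\prob{Z_e\ge r}\le(wk/n)^{r+1}$ for $r\ge1$, and $zwk/n\le1/2$. So $\E z^{Z_e}\le1+2z(wk/n)^2$, and
\[
\E z^{\sum_eZ_e}\le\exp(4zw^2d/n)\le\ee^{4w}.
\]
With $C_0=12/\eps$, Markov's inequality shows that $W$ fails with probability at most $\ee^{4w}n^{-3w}$. A union bound gives (P2).

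For (P3), let $a=|A|\ge1$ and $ad\le\lambda n$, so that $ak=o(n)$. Except with probability $\ee^{-\Omega(aD)}$, the number $h$ of edges meeting $A$ lies in $[aD/2,2aD]$. Condition on which edges these are. Each contains a given vertex outside $A$ with probability $\pi=(1+o(1))(k-1)/n$, so $f=|V\setminus N(A)|$ has mean $(n-a)(1-\pi)^h$. This is at least $\ee^{-5\lambda}n$, and it is at most $n-ad/7$ if $ad\le n$. By McDiarmid's inequality, $|f-\E f|\le n^{-\eps/3}ad$ except with probability $2\exp(-an^{\eps/3})$.

A union bound proves the second assertion, and shows that $|N(A)|\ge ad/8$ whenever $ad\le n$. For larger $A$, pass to a subset of size $\lfloor n/d\rfloor\ge n/(2d)$.
\end{proof}

The next lemma is what makes the exceptional sets shrink.

\begin{lem}\label{lem:shrink}
Assume \textup{(P1)} and \textup{(P2)}. If $\eta\ge n^{-\eps/4}$ and $|B|d\le n^{1-\eps/3}$, then at most $32C_0|B|/(\eta^2d)$ vertices $x$ have $\deg(x,B)\ge\eta d$.
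\end{lem}

\begin{proof}
We may assume that $B\ne\emptyset$. Suppose that $X$ is a set of $\lfloor32C_0|B|/(\eta^2d)\rfloor+1\le2|B|$ such vertices. Each $x\in X$ lies in at most $2D$ edges, so at least $\eta D/2$ of them contain at least $\eta k/4$ vertices of $B\setminus\{x\}$. By (P2) for $X$, this gives at least $(\eta D/2-C_0)|X|\ge\eta D|X|/4$ distinct edges. Each has $|e\cap(X\cup B)|-1\ge\eta k/4$, so (P2) for $X\cup B$ gives
\[
\eta^2d|X|/16\le C_0(|X|+|B|).
\]
As $\eta^2d\ge32C_0$, this contradicts the choice of $|X|$.
\end{proof}

We now bound the damage that $t\ge1$ cops at positions $T\in V^t$ can do. We write $N_r=N^r(T)$. Revealing the edges which meet $N_r$, in breadth-first order, determines $N_{r+1}$ and leaves the other edges independent and uniform in $V\setminus N_r$.

In the next two proofs we fix $T$ and a set $X$ of $h$ vertices, where $h$ is the least integer exceeding the claimed bound. It suffices to show that, with probability $O(n^{-2(t+h)})$, properties (P1)--(P3) hold and every vertex of $X$ is exceptional. We may thus discard any outcome in which the revealed edges already contradict this event.

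\begin{lem}\label{lem:vertex}
Let $j\ge0$ and $t(2d)^{j+1}\le\lambda n$. Whp, for every $T\in V^t$, at most
\[
b:=C_1\Big(\frac tD+\frac{t\log n}{\delta d}\Big)
\]
vertices $x\notin N_j$ have $\deg(x,V\setminus N_{j+1})<\delta d$. Moreover, $bd\le n^{1-\eps/2}$.
\end{lem}

\begin{proof}
The last assertion follows from $t\le\lambda n/d$. It shows that (P2) applies to $X$.

Reveal the edges meeting $N_{j-1}$. We may assume that $X\cap N_j=\emptyset$, so none of them meets $X$, and that $|N_j|\le\lambda n/(2d)$. The number of edges meeting both $X$ and $N_j$ is then binomial, with mean at most $(1+o(1))Mh|N_j|k^2/n^2\le\lambda h$. It is at least $hD/4$ with probability at most
\[
(4\ee\lambda/D)^{hD/4}\le n^{-\eps hD/8}\le n^{-2(t+h)},
\]
since $hD\ge C_1t$ and $C_1$ is large. So assume that it is smaller.

Now reveal all edges meeting $N_j$, and the intersection of every other edge with $X$. Let $F$ be the set of edges which avoid $N_j$ and have exactly one vertex in $X$. By (P1), (P2) and the last paragraph, $|F|\ge hD/2$. The sets $e\setminus X$ for $e\in F$ are independent uniform $(k-1)$-subsets of $V\setminus(N_j\cup X)$. By (P3), at least $\ee^{-6\lambda}n-h\ge\ee^{-7\lambda}n$ vertices lie outside $N_{j+1}\cup X$. Hence
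\[
Y=\sum_{e\in F}|e\setminus(X\cup N_{j+1})|
\]
has mean at least $\ee^{-7\lambda}hd/4\ge2\delta hd$. If every vertex of $X$ is exceptional, then $Y<\delta hd$. This has probability at most $\ee^{-\delta hd/4}\le n^{-2(t+h)}$, since $\delta hd\ge C_1t\log n$ and $\delta d=\omega(\log n)$.
\end{proof}

\begin{lem}\label{lem:edge}
Let $j\ge0$ and $t(2d)^{j+1}\le\min\{\lambda m,n^{1-\eps/2}\}$. Whp the following hold for every $T\in V^t$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item At most $t$ vertices outside $N_{j+1}$ lie in fewer than $\delta D$ edges disjoint from $N_{j+1}$.
\item At most $C_1t/(\delta d)$ vertices $x$ satisfy
\[
\sum_{e\ni x,\ e\cap N_j=\emptyset}|(e\setminus\{x\})\cap N_{j+1}|\ge\delta d/8 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
In both parts $h\le t+1$, so $hk=o(n)$ and (P2) applies to $X$. Reveal the edges meeting $N_j$. By (P1) there are $o(M)$ of them, and $|N_{j+1}|\le\min\{\lambda m,n^{1-\eps/2}\}$.

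(a) We may assume that $X\cap N_{j+1}=\emptyset$. Each remaining edge avoids $N_{j+1}$ with probability at least $(1-|N_{j+1}|/(n-k))^k\ge\ee^{-2\lambda}$. Given this, it meets $X$ with probability at least $(1-o(1))hk/n$. So the number of edges doing both is binomial with mean at least $2\delta hD$. It is less than $\delta hD$ with probability at most $\ee^{-\delta hD/4}\le n^{-2(t+h)}$, as $h=t+1$.

(b) We may assume that $X\cap N_j=\emptyset$. Reveal the intersection of each remaining edge with $X$, and let $F$ consist of those with exactly one vertex in $X$, so that $|F|\le2hD$. By (P2), the other edges contribute at most $2C_0hk\le\delta hd/16$ to the sums in (b), taken together over $x\in X$. So if every vertex of $X$ is exceptional, then
\[
Y=\sum_{e\in F}|(e\setminus X)\cap N_{j+1}|\ge\delta hd/16 .
\]
But $\E Y\le4hdn^{-\eps/2}$. By \eqref{chernoff}, the probability is at most
\[
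(64\ee n^{-\eps/2}/\delta)^{\delta hd/16}\le n^{-\eps\delta hd/64}\le n^{-2(t+h)},
\]
since $\delta hd\ge C_1t$ and $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:robber}]
We may assume that $t\ge1$. Write $i=2j+1$ or $i=2j+2$. For small $\kappa$, the hypothesis of Lemma~\ref{lem:vertex} holds if $i$ is odd, and that of Lemma~\ref{lem:edge} holds if $i$ is even. Assume the conclusion of the relevant lemma, and (P1)--(P3).

If $i$ is odd, let $R_0(T)=V\setminus N^{j+1}(T)$. If $i$ is even, let $R_0(T)$ be the set of vertices lying in at least $\delta D$ edges disjoint from $N^{j+1}(T)$. In both cases $R_0(T)$ is disjoint from $N^{j+1}(T)$, and $|R_0(T)|\ge\ee^{-6\lambda}n$ by (P3) or Lemma~\ref{lem:edge}(a). For $r\ge1$ put
\[
R_r(T)=\{x:\deg(x,R_{r-1}(T))\ge2^{-r-2}\delta d\}.
\]
Suppose the cops move from $T$ to $T'$, so that $N^j(T')\subseteq N^{j+1}(T)$, and let
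\[
B_r=R_r(T)\setminus R_{r+1}(T').
\]
We will show that $B_j$ is empty.

If $i$ is odd, then $|B_0|\le b$ by Lemma~\ref{lem:vertex} for $T'$. Suppose that $i$ is even, and let $Z=V\setminus(N^{j+1}(T')\cup R_0(T'))$. Then $|Z|\le t$ by Lemma~\ref{lem:edge}(a). A vertex $x\in B_0$ lies in at least $\delta D$ edges disjoint from $N^j(T')$, and these contain at least $\delta d/2$ other vertices, counted with multiplicity. Fewer than $\delta d/8$ of them are in $R_0(T')$. So either $x$ is counted in Lemma~\ref{lem:edge}(b) for $T'$, or $\deg(x,Z)\ge\delta d/4$. By Lemma~\ref{lem:shrink}, it follows that $|B_0|\le C_2t/(\delta^2d)$. In both cases $|B_0|d\le n^{1-\eps/2}$.

For $1\le r\le j$, every $x\in B_r$ satisfies
\[
\deg(x,B_{r-1})\ge\deg(x,R_{r-1}(T))-\deg(x,R_r(T'))\ge2^{-r-3}\delta d .
\]
As $j\le1/\eps$, Lemma~\ref{lem:shrink} gives $|B_r|\le C_2|B_{r-1}|/(\delta^2d)\le|B_{r-1}|$ by induction, if $C_2$ is large enough. Therefore
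\[
|B_j|\le C_1C_2^j\,\frac{t}{\delta^{i-1}s_i}\Big(1+\frac{\log n}{\delta k}\Big)\quad(i\text{ odd}),\qquad
|B_j|\le C_2^{j+1}\frac t{\delta^is_i}\quad(i\text{ even}).
\]
For small $\kappa$ both bounds are less than $1$, so $R_j(T)\subseteq R_{j+1}(T')$.

The robber ends each move in $R_j(T)$, where $T$ is the current position of the cops. Such a vertex is within distance $j$ of $R_0(T)$, and so it is not dominated. After the cops move to $T'$, he is in $R_{j+1}(T')$ and can move into $R_j(T')$. He can also start in this way, since taking $T'=T$ above shows that $|R_j(T)|\ge|R_0(T)|-jn^{1-\eps/2}>0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:order}]
Suppose first that $\ell=0$, and put $x=kD^2/m$. Under each of (i)--(iii) we have $\log^2n\le x\le n$. Take $i=1$ and $\lambda=\frac\eps{200}\log x$. Then
\[
\frac{\delta kD}{\log n}=\frac{x^{1-\eps/20}}{\log n}\cdot\frac mD\ge\frac{\lambda m}D .
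\]
So Proposition~\ref{prop:robber} applies to every $t\le\kappa\min\{D,\lambda m/D\}$, and the cop number is $\Omega(\Phi)$.

Now let $\ell\ge1$, and note that $\ell\le1/\eps$. Put $x=s_{\ell+1}^2/m$, so that $1<x\le n^2$. We apply the proposition twice:
\[
i=\ell,\quad\lambda=1;\qquad\text{and}\qquad i=\ell+1,\quad\lambda=\max\{1,\tfrac\eps{400}\log x\}.
\]
In the second application $\delta^is_i=\Omega(x^{19/20}m/s_i)$.

If $k\ge n^\eps$, then $\delta k\ge\log n$ and $\lambda m\le n^{1-\eps/2}$. So any $t\le\kappa\min\{\lambda m/s_i,\delta^is_i\}$ is admissible, and the two applications give the lower bounds $\Omega(s_\ell)$ and $\Omega(m\log(2x)/s_{\ell+1})$.

If $k<n^\eps$, then (iii) holds. Thus $s_{\ell+1}/s_\ell\ge n^{2\eps}>k$, and $\ell$ is even. The first application again gives $\Omega(s_\ell)$, as $s_\ell^2\le n^{1-2\eps}$. In the second, any $t\le\kappa\min\{\lambda m/s_i,\delta^is_i/\log n\}$ is admissible. As $x\ge n^{2\eps}$, it again gives $\Omega(m\log(2x)/s_{\ell+1})$.
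\end{proof}

\section{Proofs of the upper bounds}\label{sec:cops}

Let $G=\Gknp$ with $m\ge D=\omega(\log^3n)$. By \eqref{chernoff}, we may assume that every vertex lies in at least one and at most $(1+1/\log n)D$ edges. The robber's play is a sequence $v=x_0,e_1,x_1,e_2,\dots$ in which consecutive terms are incident; a pass is a move within any edge containing his vertex. We index the terms from $0$, and call the possible values of term $i$ the \emph{targets of level $i$} for $v$. For $i\le\log n$ there are at most $3s_i$ of them, and each is incident with at most $2s_{i+1}/s_i$ targets of level $i+1$.

A cop can \emph{guard} a vertex $x$ at level $2j$ if he starts in $N^{j+1}(x)$, and an edge $e$ at level $2j-1$ if he starts in $N^j(e)$. He does so by walking towards it. If the corresponding term of the robber's play is this target, the cop catches him by move $j+1$. We will use the following property:
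\begin{equation}\label{eq:catch}
\text{any $a$ targets of level $i$ have together at least $\xi\min\{aks_{i+1},n\}$ guarding positions.}
\end{equation}
For $k=\omega(\log n)$, it holds whp at all levels by Theorem~\ref{thm:expansion}. For $k\ge2$ and $D\ge n^\eps$, it holds whp at the even levels $i\le1/\eps$ with $\xi=\xi(\eps)$, by iterating (P3).

A \emph{$t$-team} is a random set of cops containing each vertex independently with probability $t/n$. We may assume that $t\le n$, as otherwise a bound of $O(t)$ is trivial. All our teams have $t\ge\log n$, and so whp at most $2t$ members.

\begin{lem}\label{lem:match}
Assume \eqref{eq:catch} at level $i$, and let $K=32/\xi$. Let $U$ be a set of at most $u$ targets of level $i$, and let $1\le a_0\le u$ be an integer. Suppose that
\[
t\ge K(u+\log n)\qquad\text{and}\qquad\Lambda:=\frac{ts_{i+1}}m\ge K\Big(\log\frac{\ee u}{a_0}+\frac{\log n}{a_0}\Big).
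\]
Then, with probability at least $1-n^{-2}$, distinct cops of a $t$-team can guard all but at most $a_0-1$ members of $U$. For $a_0=1$, the second condition holds if $\Lambda\ge3K\log n$.
\end{lem}

\begin{proof}
Otherwise, by the defect form of Hall's theorem, some $a\ge a_0$ targets have fewer than $a$ possible guards in the team. For a fixed set of $a$ targets, the number of these guards is binomial with mean at least $\xi\min\{a\Lambda,t\}\ge2a$. So the failure probability is at most
\[
\sum_{a\ge a_0}\Big(\frac{\ee u}{a_0}\Big)^a\ee^{-\xi a\Lambda/8}+2^u\ee^{-\xi t/8}\le2n^{-4}.\qedhere
\]
\end{proof}

Taking $a_0=1$ and a union bound over $v$, we see that \eqref{eq:catch} at level $i\le\log n$ implies
\begin{equation}\label{eq:single}
c(G)=O\Big(s_i+\frac m{s_{i+1}}\log n+\log n\Big).
\end{equation}

\begin{prop}\label{prop:cops}
Under the hypotheses of Theorem~\ref{thm:old}, the following hold whp. If $\ell=0$, then $c(G)=O(\Phi)$. If $\ell\ge1$, then $c(G)=O(\sqrt m)$, and also $c(G)=O_\eps(\Phi)$ when $D\ge n^\eps$.
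\end{prop}

\begin{proof}
Below, $K'$ is a large absolute constant, and each claim about a team holds whp for all starting vertices $v$ at once.

Let $\ell=0$, so that $m<D^2$. Then \eqref{eq:single} with $i=1$ gives $c(G)=O(D)$. Put $y=m/D\ge1$ and $x=kD^2/m=n/y^2\ge2$, and note that $y\log x=\Omega(\log n)$. We use two independent $t$-teams with $t=K'y\log x$.

The first team stays still on the first move, and catches the robber if he ends his first move on a vertex that it dominates. There are at most $(2\ee x)^{2y}$ subsets of $N(v)$ of size $\lceil y\rceil$. Each such set $A$ has $|N(A)|\ge\xi n$, so the team dominates none of its vertices with probability at most $\ee^{-\xi t}$. By a union bound, at most $y$ vertices of $N(v)$ are left undominated. They are targets of level $2$, and $ts_3/m=K'd\log x$. So by Lemma~\ref{lem:match} the second team guards all of them. Hence $c(G)=O(\Phi)$.

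Let $\ell\ge1$, and put $s=s_{\ell+1}$ and $x=s^2/m>1$. Then
\[
\Phi=s_\ell+\sqrt{m/x}\,\log(2x)=O(\sqrt m).
\]
Suppose first that $x>s_\ell/\log n$. By \eqref{eq:single}, $c(G)=O(s_\ell+\sqrt{m/x}\log n)$. This is $O(\sqrt m)$ because $x\ge\log^2n$. If $D\ge n^\eps$, it is $O_\eps(\Phi)$ because $\log x=\Omega_\eps(\log n)$.

Suppose now that $x\le s_\ell/\log n$, and take two independent $t$-teams with $t=K'\Phi$. Apply Lemma~\ref{lem:match} at level $\ell$ with $u=3s_\ell$ and $a_0=\lceil s_\ell/x\rceil\ge\log n$. This is possible since $ts/m\ge K'\log(2x)$. So the first team guards all but at most $s_\ell/x$ targets of level $\ell$. Those left over are incident with at most $2s/x=2m/s$ targets of level $\ell+1$. Since
\[
\frac{ts_{\ell+2}}m\ge\frac{K's_{\ell+2}}{2s}\ge\frac{K'}2\min\{k,D\}\ge\frac{K'}2\log n,
\]
the second team guards all of these. Either term $\ell$ or term $\ell+1$ of the robber's play is therefore guarded, and $c(G)=O(\Phi)$.
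\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:order}]
Cases (i) and (ii) follow from Proposition~\ref{prop:cops}. In case (iii) we may assume that $k<n^\eps$, so that $\ell$ is even. Since $s_{\ell+1}^2/m\ge n^{2\eps}$, the bound \eqref{eq:single} with $i=\ell$ is $O(\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
If $D\le\sqrt m$, then $\ell\ge1$ and Proposition~\ref{prop:cops} gives $O(\sqrt m)$. Otherwise $z=D/\sqrt m>1$, and it gives $O(\Phi)$, where
\[
\Phi=\sqrt m\,\min\Big\{z,\ \frac{\log k+2\log z}z\Big\}.
\]
This is always $O(\sqrt{m\log k})$, and it is $O(\sqrt m)$ if $z\ge\log k$. For $z=\sqrt{\log k}$ it equals $\sqrt{m\log k}$, so the last assertion follows from Theorem~\ref{thm:order}(ii) with $\eps/2$ in place of $\eps$.
\end{proof}

\section{Concluding discussion}\label{sec:discussion}

Theorem~\ref{thm:extremal} determines the order of $c(n,k)$ for $n^{2/3+\eps}\le k\le n/2$, and for $k\le n^{1/4}$ it does so subject to Meyniel's conjecture. We have no matching upper bound for $n^{1/4}<k<n^{2/3}$. The method of \cite{E} may help when the diameter is small.

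\begin{question}
Let $n^{1/4}\le k\le n^{2/3}$. Does every $k$-graph on $n$ vertices with bounded diameter have cop number at most $n^{3/5+o(1)}k^{-2/5}$?
\end{question}

For random hypergraphs, Theorem~\ref{thm:order} leaves out two ranges. One is $D=n^{o(1)}$, where our robber loses too much at each level of the hierarchy. The other is $k=n^{o(1)}$ with some $s_i$ within a factor $n^{o(1)}$ of $\sqrt m$, apart from case (ii). There a well-placed cop can block unboundedly many targets at once, so we do not expect $\Phi$ to be the right order throughout. This is already of interest for graphs.

\begin{question}
What is the order of $c(G(n,p))$ when $np=n^{1/(2j)+o(1)}$?
\end{question}

\end{document}
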